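\documentclass[reqno,10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\D}{\Delta}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sH}{\mathsf{H}}

\theoremstyle{plain}
\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Dimensions of higher extensions between Weyl modules}
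\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a semisimple, simply connected algebraic group in characteristic $p$. We prove that $\dim\Ext^n_G(\D(\lambda),\D(\mu))\le C^{n+1}$ for all Weyl modules, where $C$ depends only on the root system. This answers two questions of Erdmann, Hannabuss and Parker. The bound also holds for induced modules, and when one of the two modules is simple. For $\SL_2$ we determine the largest dimension of $\Ext^n$ between Weyl modules exactly, for every $n$ and $p$, and find its asymptotics.
\end{abstract}

\maketitle

\section*{Introduction}

How large can the extension groups between Weyl modules be, for a semisimple algebraic group $G$ in characteristic $p$? Erdmann, Hannabuss and Parker \cite{EHP} proved that
$$h_n:=\max_a\dim H^n(\SL_2,\D(a))$$
is finite for each $n$ and grows at least exponentially. For groups of higher rank they left open whether
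$$e_n(G):=\sup_{\lambda,\mu}\dim\Ext^n_G(\D(\lambda),\D(\mu))$$
is finite, and whether it can grow faster than exponentially \cite[section 7.2]{EHP}. Later work, recalled in \ref{ss:background}, deals with $\SL_2$ or with the case $\lambda=0$. As far as we know, even the finiteness of $e_0(G)$ has been open for general $G$.

We answer both questions. Theorem \ref{thm:main} gives a constant $C$, depending on the root system but not on $p$, such that
$$e_n(G)\le C^{n+1}\qquad\mbox{for all }n\ge0 .$$
More generally, the bound holds for $\Ext^n_G(M,M')$ whenever one of the two modules is a Weyl or induced module and the other is a Weyl, induced or simple module. The exponential order is correct for every $G$ and $p$, the dependence on the root system cannot be removed, and there is no such bound for two simple modules (see \ref{ss:sharp}). The proof is an induction over the Bruhat cells of the flag variety, based on the recursion in Proposition \ref{prop:rec}.

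For $\SL_2$ we find the optimal bounds. There is an explicit power series $J(z)$, counting the partitions of $1$ into powers of $1/p$ with weights, for which
$$h_n=\max_{q\ge0}\,[z^{n+1}]\,J^q,\qquad
e_n(\SL_2)=\max_{q\ge0}\,[z^n]\,J^q\Bigl(1+\frac{z}{1-J}\Bigr)$$
(Theorem \ref{thm:exact}). If $J(1/\gamma_p)=1$, then $h_n$ and $e_n(\SL_2)$ are asymptotic to explicit multiples of $\gamma_p^n/\sqrt n$ and $\gamma_p^n$ respectively (Theorem \ref{thm:asymp}). The number $\gamma_p$ exceeds the golden ratio for every $p$, so the Fibonacci bounds proposed in \cite{LNZ,BCNP} fail in large degrees.

\section{Preliminaries}

\subsection{Notation}
Our general reference is \cite{Jan}. The field $k$ is algebraically closed of characteristic $p$. The group $G$ is semisimple and simply connected, with root system $\Phi\ne\emptyset$, Weyl group $W$ and weight lattice $\Lambda$, and $N=|\Phi^+|$. We take $G$ split over $\mathbb F_p$, with Frobenius morphism $F$, and write $H_r$ for the Frobenius kernels of a subgroup $H$ and $M^{(r)}$ for Frobenius twists. We fix a Borel subgroup $B=TU$ whose roots are the \emph{positive} roots. The Weyl, induced and simple modules of highest weight $\lambda$ are $\D(\lambda)$, $\nabla(\lambda)$ and $L(\lambda)$. The height $\hgt$ is the linear form with value $1$ on the simple roots; it maps $\Lambda$ to $\frac12\Z$.

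From section \ref{sec:kernels} on, \emph{all constants depend only on $\Phi$}, including those implied by $O(\cdot)$. For weights, $O(\cdot)$ refers to a fixed norm on $\Lambda\otimes\mathbb R$. For $T$-modules, $M\preceq M'$ means that $\dim M_\chi\le\dim M'_\chi$ for all $\chi$.

Let $X=G/B$, and let $\cO(\mu)$ be the $G$-equivariant line bundle with fibre $-\mu$ at the base point. By a \emph{line bundle} we mean a $B$-equivariant bundle $\cO(\mu)\otimes\chi$ with $\mu,\chi\in\Lambda$. By Kempf vanishing and Serre duality, each induced or Weyl module is the only non-zero cohomology group $H^i(X,\cO(\mu))$ of some $\cO(\mu)$, with $i=0$ or $i=N$. In that case, for any $G$-module $M$,
\begin{equation}\label{eq:GtoB}
H^n\bigl(G,H^i(X,\cO(\mu))\otimes M\bigr)\cong H^{n+i}\bigl(B,M\otimes(-\mu)\bigr).
\end{equation}

\subsection{Background}\label{ss:background}
For $\SL_2$, Parker \cite{Par} gave a recursion for all $\Ext$ groups between Weyl modules, and Raicu and VandeBogert \cite{RV} have a closed generating function for them. Baier, Lamzin and Miemietz \cite{BLM} showed that $e_n(\SL_2)$ is finite and gave upper and lower estimates. Lux, Ngo and Zhang \cite{LNZ} proved an exponential upper bound for $h_n$, and described maximising weights when $n\le 2p-3$. Benzel, Conner, Ngo and Pham \cite{BCNP} studied bounds by Fibonacci numbers, and listed a sharp bound for $e_n(\SL_2)$ as an open problem.

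For general $G$, Parshall and Scott \cite{PS1,PS2} bounded $\dim H^n(G,L)$, for $L$ simple, by a function of $\Phi$ and $n$ whose logarithm grows polynomially in $n$. Stewart \cite{Ste} suggested that the logarithm should grow linearly. Bendel and Ngo \cite{BN} recently bounded $\dim H^n(B,\chi)$ exponentially in $n$, uniformly in $p$ and $\chi$. By \eqref{eq:GtoB} this bounds $\dim H^n(G,\D(\mu))$, but for $\Ext^n_G(\D(\lambda),\D(\mu))$ it leaves a factor $\dim\D(\lambda)$. Spaces of homomorphisms between Weyl modules have dimension at most one for $\SL_3$ \cite{CP,MS}, and can be arbitrarily large when the rank is allowed to grow \cite{Dod,Lyl}.

\section{The generating function for $\SL_2$}

In this section and the next, $G=\SL_2$. Inequalities between power series in $z$ are meant coefficientwise.

\subsection{}
For $a,d\ge0$ put $E(a,d)=\sum_n\dim\Ext^n(\D(a),\D(a+2d))z^n$. All other $\Ext$ groups between Weyl modules vanish. Define polynomials $b_m=b_m(z)$ by
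$$\sum_{m\ge0}b_ms^m=\prod_{i\ge0}\frac{1+zs^{p^i}}{1-z^2s^{p^i}} .$$
Let $A(s)=1+z\sum_dE(0,d)s^{d+1}$. The functional equation of \cite[section 4.2]{EHP}, which holds for all $p$, can be written as $(1-z^2s^p)A(s)=(1+zs)A(s^p)$. So $A(s)=(1+zs)\sum_m b_ms^{pm}$, that is,
\begin{equation}\label{eq:E0}
E(0,pm)=b_m\quad(m\ge0),\qquad zE(0,pm-1)=b_m\quad(m\ge1),
\end{equation}
and $E(0,d)=0$ for all other $d$.

Write $a=pa'+a_0$ and $d=pd'+d_0$ with $0\le a_0,d_0<p$. Parker's recursion \cite[section 5]{Par}, together with the block decomposition, reads
\begin{equation}\label{eq:parker}
E(a,d)=\begin{cases}
E(a',d')&\mbox{if }a_0=p-1,\ d_0=0,\\
E(a',d')+zE(0,pd')&\mbox{if }a_0+d_0=p-1,\ d_0\ne0,\\
E(0,pd')&\mbox{if }a_0\ne p-1,\ d_0=0,\\
0&\mbox{otherwise.}
\end{cases}
\end{equation}
Its solution below is equivalent to the formula in \cite{RV}.

\begin{lem}\label{lem:closed}
Let $d=\sum d_ip^i$ in base $p$, and let $p^v$ be the exact power of $p$ dividing $a+d+1$. Put $\epsilon=1$ if $d_v=0$ and $\epsilon=0$ otherwise. Then
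$$E(a,d)=\epsilon\, b_{\lfloor d/p^{v+1}\rfloor}+z\sum_{i<v,\ d_i\ne0}b_{\lfloor d/p^{i+1}\rfloor}.$$
\end{lem}
\begin{proof}
If $v=0$, one of the last two cases of \eqref{eq:parker} applies. If $v>0$, one of the first two applies, and $a+d+1=p(a'+d'+1)$. Now use \eqref{eq:E0} and induction on $v$.
\end{proof}

\subsection{}
Put $\omega_0=1$ and $\omega_c=z^{2c-1}+z^{2c}$ for $c\ge1$. By a \emph{partition} of a number we mean a finite multiset of powers $p^i$, $i\in\Z$, with that sum. If $p^i$ occurs $c_i$ times, we give the partition the weight $\prod_i\omega_{c_i}$. Then $b_m$ is the total weight of the partitions of $m$ with integer parts. We define
$$J(z):=\mbox{the total weight of all partitions of }1 .$$

If we repeatedly merge $p$ equal parts into one, a partition of $m$ turns into the base $p$ expansion of $m$. Each merge lowers the number of parts. So a partition of $1$ which contributes to degrees $\le n$, and hence has at most $n$ parts, has no part smaller than $p^{-n}$. Thus $J$ is a well defined power series. For $p=2$ it is $z+z^2+z^3+2z^4+3z^5+\cdots$, the series studied in \cite{FP} and used in \cite{Ste}. For odd $p$ it begins $z+z^2+z^{2p-1}+z^{2p}$.

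\begin{lem}\label{lem:digits}
If $m$ has base $p$ digit sum $q$, then $b_m\le J^q$. Equality holds in degrees $\le n$ if $m=p^{a_1}+\dots+p^{a_q}$ with $a_1\ge n$ and $a_{j+1}-a_j>n$ for all $j$.
\end{lem}
\begin{proof}
Write the base $p$ expansion as $m=p^{a_1}+\dots+p^{a_q}$, with repetitions. Undoing the merges shows that each partition of $m$ is a union of partitions of the $p^{a_j}$. Since $\omega_{c+c'}\le\omega_c\omega_{c'}$, the weight of a union is at most the product of the weights. This gives the inequality.

Now suppose that the $a_j$ are spaced as stated. The partitions of $p^{a_j}$ which contribute to degrees $\le n$ have integer parts, and no part can occur for two values of $j$. So their union determines them, and their weights multiply.
\end{proof}

\begin{thm}\label{thm:exact}
For all $p$ and all $n\ge0$,
$$h_n=\max_{q\ge0}\,[z^{n+1}]\,J^q,\qquad
e_n(\SL_2)=\max_{q\ge0}\,[z^n]\,J^q\Bigl(1+\frac z{1-J}\Bigr).$$
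\end{thm}
\begin{proof}
The first formula follows from \eqref{eq:E0}, Lemma \ref{lem:digits} and $zJ^q\le J^{q+1}$.

In Lemma \ref{lem:closed}, let $q$ be the digit sum of $\lfloor d/p^v\rfloor$. The numbers $\lfloor d/p^{i+1}\rfloor$ with $i<v$ and $d_i\neq0$ have distinct digit sums, all at least $q$. Hence
$$E(a,d)\le J^q+z(J^q+J^{q+1}+\cdots).$$
Conversely, given $q$, take $d=\sum_{j=1}^{n+q}p^{j(n+2)}$ and choose $a$ so that $v=n(n+2)+1$. By the two lemmas, $E(a,d)$ agrees with $J^q+z\sum_{j=q}^{q+n-1}J^j$ in degrees $\le n$. The omitted terms $zJ^j$ are divisible by $z^{n+1}$.
\end{proof}

For $n=0,1,2,3$ we get $e_n(\SL_2)=1,1,2,3$, in agreement with \cite{Erd,CE,LNZ}.

\section{The growth rate for $\SL_2$}

\subsection{}
We first locate the point where $J$ takes the value $1$.

\begin{lem}
There is a unique $\theta>0$ in the interior of the disc of convergence of $J$ with $J(\theta)=1$. The number $\gamma_p:=1/\theta$ is greater than $(1+\sqrt5)/2$, and tends to this value as $p\to\infty$.
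\end{lem}
\begin{proof}
Take a partition of $1$ with smallest part $p^{-m}$, $m\ge1$. For $0\le i<m$ let $u_ip^{-i}$ be the sum of the parts smaller than $p^{-i}$, and put $u_m=0$. Then $u_0=1,u_1,\dots,u_{m-1}$ are positive integers, and $p^{-i}$ occurs $pu_{i-1}-u_i$ times. So the $u_i$ determine the partition, which has $1+(p-1)\sum u_i$ parts, of at most $m$ sizes. For real $0<z<1$ it follows that
$$z+z^2<J(z)\le z+z^2+z^2\sum_{m\ge1}y^m,\qquad y=\frac{(1+z^{-1})z^{2p-2}}{1-z^{2p-2}}.$$
If $p\ge3$, then $y<1$ for $z\le2/3$, and $J(2/3)>1$. If $p=2$, then $y<1$ for $z<1/2$, and the first five terms of $J$ add up to more than $1$ at $z=1/2$. So $\theta$ exists. The remaining claims follow from the displayed inequalities, since $y\to0$ uniformly on $(0,2/3]$ as $p\to\infty$.
\end{proof}

Numerically, $\gamma_2\approx2.28$ and $\gamma_3\approx1.78$.

\begin{thm}\label{thm:asymp}
Fix $p$, and put $\mathfrak m=\theta J'(\theta)$ and $\mathfrak v=\theta^2J''(\theta)+\mathfrak m-\mathfrak m^2$. As $n\to\infty$,
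$$h_n\sim\sqrt{\frac{\mathfrak m}{2\pi\mathfrak v n}}\;\gamma_p^{\,n+1},\qquad e_n(\SL_2)\sim\frac{\gamma_p^{\,n}}{J'(\theta)} .$$
\end{thm}
\begin{proof}
The series $J(\theta z)$ is the generating function of a probability distribution on the positive integers. It has mean $\mathfrak m$ and variance $\mathfrak v$, and its support contains $1$ and $2$. Let $S_q$ be a sum of $q$ independent variables with this distribution, so that $[z^n]J^q=\gamma_p^n\Pr(S_q=n)$. By the local limit theorem \cite[vol.~II, XV.5]{Fel}, as $q\to\infty$,
$$\Pr(S_q=n)=(2\pi\mathfrak vq)^{-1/2}\bigl(e^{-(n-q\mathfrak m)^2/2\mathfrak vq}+o(1)\bigr)$$
uniformly in $n$. For fixed $\varepsilon>0$ and $q\le(1-\varepsilon)n/\mathfrak m$, Chebyshev's inequality bounds this probability by a multiple of $1/n$. Hence $\max_q\Pr(S_q=n)\sim\sqrt{\mathfrak m/2\pi\mathfrak vn}$, which gives the first formula.

By Theorem \ref{thm:exact},
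$$0\le e_n(\SL_2)-[z^{n-1}](1-J)^{-1}\le\max_q\,[z^n]J^q=o(\gamma_p^n).$$
The renewal theorem \cite[vol.~I, XIII.3]{Fel} says that $\sum_q\Pr(S_q=n)\to1/\mathfrak m$. Thus $[z^{n-1}](1-J)^{-1}\sim\gamma_p^{n-1}/\mathfrak m$, as required.
\end{proof}

\begin{rem}
For every $p$, the number $h_n$ therefore exceeds the $(n+1)$-th Fibonacci number once $n$ is large. That Fibonacci bound was proved for $n\le2p-3$ in \cite{LNZ}, and suggested there for all $n$. In \cite[section 3]{BCNP} it is asserted for $h_n$ when $p\ge5$, and conjectured for $e_n(\SL_2)$ when $p\ge3$. Both statements are false. The degree-lowering map used in the argument for $p\ge5$ is not injective: for the weight $p+p^2+\dots+p^q$ it sends $q$ different solutions of degree $q+1$ to the same solution of degree $q$. This does not concern the partition estimates of \cite[section 2]{BCNP}, which are used in \cite{BN}.
\end{rem}

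\section{Some estimates for Frobenius kernels}\label{sec:kernels}

From now on $G$ is arbitrary.

\subsection{}
Andersen, Jantzen and Soergel \cite{AJS} proved that for all large $p$ the composition multiplicities of the baby Verma modules $Z_1(\chi)$ in the principal block are independent of $p$. By the translation principle \cite[II.9.22]{Jan}, and since only finitely many primes remain, the lengths of all baby Verma $G_1$-modules are bounded by a constant. An indecomposable injective $G_1$-module is filtered by modules $Z_1(\chi)$ from one linkage class, with multiplicities equal to decomposition numbers \cite[II.11.4]{Jan}. So one constant $C_0$ bounds the lengths of both kinds of module.

Let $\nu$ be restricted. The $j$-th term of the minimal injective $G_1$-resolution of $L(\nu)$ has at most $C_0^j$ summands. Also $H^j(U_1,L(\nu))$ is the sum of the spaces $\Ext^j_{G_1}(Z_1(\chi),L(\nu))$ over $\chi\in\Lambda/p\Lambda$, and by linkage at most $|W|$ of these are non-zero. Hence
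\begin{equation}\label{eq:U1}
\dim H^j(U_1,L(\nu))\le|W|\,C_0^{j+1}.
\end{equation}

\subsection{}
We count cohomology classes by the heights of their weights, as is done in \cite{BN} for one-dimensional coefficients.

\begin{lem}\label{lem:count}
Let $b\ge1$ be an integer, and let $V_0,\dots,V_{r-1}$ be $\N$-graded $T$-modules with $V_a^0=k$ and $\dim V_a^j\le b^j$. Suppose that for $j\ge1$ the heights of the weights of $V_a^j$ are integers in $[-bpj,-1]$. Then the part of $\bigotimes_aV_a^{(a)}$ of degree $n$ and of any one height has dimension at most $(2^{b+2}b)^n$.
\end{lem}
\begin{proof}
Number a basis of weight vectors in each $V_a^j$. Consider a product of basis vectors, of degree $n$ and of the given height. Let its factors of positive degree be in positions $a_1<\dots<a_m$, with degrees $j_l$ and, before twisting, heights $-g_l$. Put
$$S_l=\sum_{i\le l}g_ip^{a_i},\qquad u_l=\lfloor S_l/p^{a_l+1}\rfloor,\qquad u_0=0.$$
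The integers $u_{l-1}+bj_l-u_l$ are non-negative, with sum at most $bn$. So there are at most $2^n$ choices for $(j_l)$, then $b^n$ for the numbers of the basis vectors, and $\binom{bn+m}{m}\le2^{(b+1)n}$ for $(u_l)$.

These data determine the product. Indeed $S_m$ is given. Since $S_l\ge p^{a_l}$, the pair $(S_l,u_l)$ determines $a_l$. This determines the $l$-th factor, and hence $S_{l-1}$.
\end{proof}

\begin{cor}\label{cor:count}
(a) For $\mu$ dominant and $\chi\in\Lambda$ we have $\dim H^n(B,L(\mu)\otimes\chi)\le2^{O(n+1)}$.

(b) Let $U'\le U$ be a subgroup which is a product of root subgroups. For all $t\ge0$ and $\eta\in\Lambda$,
$$\sum_{\chi\in\Lambda}\dim H^n(U'_t,k)_{p^t\chi-\eta}\le2^{O(n+1)}.$$
\end{cor}
\begin{proof}
(a) Write $\mu=\sum_{a<r}p^a\mu_a$ with $\mu_a$ restricted, and put $V_a=H^*(U_1,L(\mu_a))\otimes(-\mu_a)$. Then $V_a^0=k$. By \eqref{eq:U1} and the normalised Hochschild complex, Lemma \ref{lem:count} applies with a constant $b$. Steinberg's tensor product theorem and $r$ Lyndon--Hochschild--Serre spectral sequences give, degree by degree,
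$$H^*(U,L(\mu))\otimes(-\mu)\preceq\Bigl(\bigotimes_{a<r}V_a^{(a)}\Bigr)\otimes H^*(U,k)^{(r)}.$$
In positive degrees the last factor has heights $\le-p^r$. For a given weight we may therefore ignore it, by taking $r$ large.

(b) In the same way $H^*(U'_t,k)\preceq\bigotimes_{a<t}H^*(U'_1,k)^{(a)}$, and a filtration by root subgroups gives $\dim H^j(U_1',k)\le N^j$. So the lemma applies. The weights of $H^n(U'_t,k)$ are $O(np^t)$, so those in $-\eta+p^t\Lambda$ have only $O(n+1)$ different heights.
\end{proof}

\subsection{}
For $w\in W$ let $x_w=wB\in X$, and let $C_w=Bx_w$ be its Bruhat cell. If $\cL$ is a line bundle, then $B_r$ acts $\cO_X$-linearly on the vector bundle $F^r_*\cL$. Let $Z_r(\cL,x)$ be the fibre of this bundle at $x$, and put
$$f_w^n(\cL,r):=\dim H^n(B_r,Z_r(\cL,x))\qquad(x\in C_w).$$
By $B$-equivariance this does not depend on $x$. We will eventually bound it independently of $r$. The following estimate suffices when $r$ is small.

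\begin{lem}\label{lem:small}
We have $f^n_w(\cL,r)\le2^{O(n+r+1)}$.
\end{lem}
\begin{proof}
Let $\cL=\cO(\mu)\otimes\chi$ and $r\ge1$. The bundle $F_*\cO(\mu)$ is associated to $\Ind_B^{G_1B}(-\mu)$. This module has at most $C_0$ composition factors, each of the form $L(\nu)\otimes p\nu'$ with $\nu$ restricted \cite[II.9.6]{Jan}. So $Z_r(\cL,x)$ has a filtration with at most $C_0$ quotients, of the form
$$L(\nu)\otimes\chi\otimes Z_{r-1}(\cO(-\nu'),x)^{(1)}.$$
Apply the spectral sequence for $B_1\lhd B_r$, and filter $H^j(B_1,L(\nu)\otimes\chi)$ by characters. For $g_r(n)=\sup_\cL f_w^n(\cL,r)$ we obtain from \eqref{eq:U1} that
$$g_r(n)\le\sum_{j=0}^nC^{j+1}g_{r-1}(n-j)$$
with $C$ constant. As $g_0(0)=1$ and $g_0(n)=0$ for $n>0$, this gives $g_r(n)\le(2C)^{n+r}$.
\end{proof}

\section{A recursion on Bruhat cells}

We study the $B_r$-cohomology of the local cohomology of a line bundle along a cell. Its weights lie in a cone. Those far from the vertex will be controlled by larger cells, and those near the vertex by lower cohomological degrees.

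\subsection{}
Fix $w\in W$. Let $\Psi=\Phi^+\cap w\Phi^+$, so that $c=c_w:=|\Psi|$ is the codimension of $C_w$. With $U^-$ the opposite of $U$, put
$$U^w=U\cap wUw^{-1},\qquad Y^w=U\cap wU^-w^{-1},\qquad \Sigma_w=(U^-\cap wU^-w^{-1})x_w .$$
The action map identifies $Y^w\times\Sigma_w$ with the affine open set $A_w=wU^-B/B$, and $Y^w\times\{x_w\}$ with $C_w=B/TU^w$. Root coordinates give $R:=k[\Sigma_w]=k[y_\alpha:\alpha\in\Psi]$, where $y_\alpha$ has weight $\alpha$. The variables of the polynomial ring $k[Y^w]$ have negative roots as weights.

A \emph{$w$-sheaf} is the direct image on $X$ of a $B$-equivariant quasi-coherent sheaf on $X\setminus(\overline{C_w}\setminus C_w)$ with support in $C_w$. It is also the direct image of its restriction to $A_w$. So it has no higher cohomology, and we identify it with its module of sections. The $w$-sheaves form an abelian category, stable under tensoring with equivariant vector bundles. The functor $R\Gamma_{C_w}$ sends a $v$-sheaf to its sections if $v=w$. It sends it to zero if $v\ne w$, because then $C_w\cap A_v$ misses $C_v$.

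By descent along $A_w\to\Sigma_w$, a $w$-sheaf $M$ is $Y^w$-acyclic and
$$M=k[Y^w]\otimes\overline M,\qquad\mbox{where }\overline M:=M^{Y^w}.$$
Here $\overline M$ is a $\Lambda$-graded $R$-module. Tensoring $M$ with a line bundle shifts $\overline M$ by the weight of the fibre at $x_w$.

For a $B$-module $M$, or a bounded below complex of them, we define $T$-modules $\sH^n_t(M)$, for $t\ge0$, by
$$\sH_t^n(M)_\chi:=H^n(U_tY^w,M)_{p^t\chi}\qquad(\chi\in\Lambda).$$

\begin{lem}\label{lem:shapiro}
For a $w$-sheaf $M$ we have
\begin{align*}
\dim\sH^i_t(M)_\chi&\le\sum_\eta\dim\overline M_\eta\,\dim H^i(U^w_t,k)_{p^t\chi-\eta},\\
\dim H^i(B,M)&\le\sum_\eta\dim\overline M_\eta\,\dim H^i(U^w,k)_{-\eta}.
\end{align*}
\end{lem}
\begin{proof}
The annihilators of the powers of the ideal of $C_w$ exhaust $M$. Their successive quotients are equivariant sheaves on $C_w$, hence are induced from $TU^w$. As $M\mapsto\overline M$ is exact and cohomology commutes with direct limits, we may assume that $M=\Ind_{TU^w}^B\eta$, so that $\overline M=\eta$. The group schemes $TU_tY^w$ and $B$ are transitive on the affine variety $C_w$, with stabilisers $TU_t^w$ and $TU^w$. Now apply Shapiro's lemma.
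\end{proof}

Fix an injective resolution $I^\bullet$ of the $B$-module $k$. For a $B$-equivariant quasi-coherent sheaf $\cE$ put
$$\Pi_s\cE:=\bigl(F^s_*(\cE\otimes I^\bullet)\bigr)^{B_s}.$$
Through $F^s:B/B_s\cong B$ this is a complex of $B$-equivariant sheaves. The functor $\Pi_s$ is exact, takes $w$-sheaves to complexes of $w$-sheaves, and satisfies $\Pi_s(\cE\otimes F^{s*}\cL)=\Pi_s\cE\otimes\cL$. On sections it computes $B_s$-cohomology, untwisted. Taking derived invariants in stages gives, for a $w$-sheaf $M$,
\begin{equation}\label{eq:stages}
\begin{gathered}
\sH^n_{s+t}(M)=\sH^n_t(\Pi_sM),\qquad \sH_s^n(M)=\overline{H^n(\Pi_sM)},\\
H^n(B,M)=H^n(B,\Pi_sM).
\end{gathered}
\end{equation}

\subsection{}
For an equivariant vector bundle $\cP$, the only non-zero local cohomology along $C_w$ is $\cM_w(\cP):=H^c_{C_w}(X,\cP)$. This is a $w$-sheaf, equal to $\cP\otimes\cM_w(\cO_X)$. By Kempf \cite{Kem}, a line bundle $\cL$ has a $B$-equivariant resolution $\mathcal C^\bullet(\cL)$, its Cousin complex, with
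\begin{equation}\label{eq:cousin}
\mathcal C^i(\cL)=\bigoplus_{c_v=i}\cM_v(\cL).
\end{equation}

We abbreviate $\sH^n_r(\cM_w(\cL))$ to $\sH_r^n(\cL)$. Let $\tau=\tau_w(\cL)$ be the weight of the fibre of $\cL$ at $x_w$, minus $\sum_{\alpha\in\Psi}\alpha$. The weights of $\overline{\cM_w(\cL)}$ lie in $\tau-\N\Psi$. By Lemma \ref{lem:shapiro}, each weight $\chi$ of $\sH_r^n(\cL)$ therefore satisfies $\tau-p^r\chi\in\N\Psi$. We call
$$\delta(\chi):=\hgt(p^{-r}\tau-\chi)$$
the \emph{depth} of $\chi$ with respect to $(\cL,r)$. The weights of $\sH^n_r(\cL)$ have depth $\ge0$. Those of depth $\le d$ lie within $O(d)$ of $p^{-r}\tau$, so there are at most $(d+2)^{O(1)}$ of them. Put
$$\sigma_w^n(\cL,r;d):=\sum_{\delta(\chi)\le d}\dim\sH^n_r(\cL)_\chi .$$

\begin{lem}\label{lem:compare}
There is a constant $D\ge1$ such that the following hold for all $\cL$ and $r$, which we omit from the notation for $f$ and $\sigma$.
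\begin{enumerate}
\item[(a)] $\sigma^n_w(d)\le(d+n+2)^{O(1)}f_w^n$ for $d\ge0$.
\item[(b)] $f^n_w\le2^N\sum_{j\le n}\sigma_w^j(D(n+1))$.
\item[(c)] If $\delta(\chi)>D(n+1)$, then
$$\dim\sH^n_r(\cL)_\chi\le(\delta(\chi)+2)^{O(1)}\sum_{\ell(v)>\ell(w)}\ \sum_{j\le n+N}f_v^j .$$
\end{enumerate}
\end{lem}
\begin{proof}
The Hochschild complex with terms $(F^r_*\cL\otimes k[U_r]^{\otimes j})^{T_r}$ is a complex of vector bundles on $X$, equivariant for $T/T_r\cong T$. Its fibre at $x$ computes $H^*(B_r,Z_r(\cL,x))$. Let $K$ be its restriction to $\Sigma_w$. Then $K^j$ is a graded free $R$-module of finite rank, with a basis of weights $p^{-r}\tau+O(j+1)$.

Distinct positive roots are not proportional. So we can fix a linear form $\xi$ and an ordering $\alpha_1,\dots,\alpha_c$ of $\Psi$ for which the ratios $\xi(\alpha_a)/\hgt\alpha_a$ strictly increase. Write $y_a=y_{\alpha_a}$ and $P_a=H^a_{(y_1,\dots,y_a)}(R)$. Thus $P_0=R$, and $P_a$ has as a basis the monomials $y^m$ with $m_b<0$ for $b\le a$ and $m_b\ge0$ for $b>a$.

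The tensor product of the Hochschild complex with $\cM_w(\cO_X)=k[Y^w]\otimes P_c$ has cohomology $H^*(\Pi_r\cM_w(\cL))$. Its terms and its cohomology are free over the polynomial ring $k[Y^w]$. So specialising at $1\in Y^w$ commutes with cohomology, and \eqref{eq:stages} gives
$$\sH_r^n(\cL)\cong H^n(K\otimes_RP_c).$$

(a) Filtering $P_c$ by degree gives $\sH^n_r(\cL)\preceq H^n(K\otimes_Rk)\otimes P_c$. Only monomials with $m=O(d+n+1)$ contribute to depths $\le d$.

(b) The Koszul complex on $y_1,\dots,y_c$ is a right resolution of the $R$-module $k$ by $2^c$ copies of $P_c$, with weights shifted by $O(1)$. Tensor it with $K$, and use that the weights of $H^n(K\otimes_Rk)$ have depth $O(n+1)$.

(c) We may assume that $\chi$ is a weight of $\sH_r^n(\cL)$. Put $Q_a=P_{a-1}[y_a^{-1}]$, so that there are exact sequences $0\to P_{a-1}\to Q_a\to P_a\to0$. If $D$ is large, then $K^{n+c}_\chi=0$, since the $y_a$ have positive height. Hence
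$$\dim H^n(K\otimes_RP_c)_\chi\le\sum_{a=1}^c\dim H^{n+c-a}(K\otimes_RQ_a)_\chi .$$

Fix $a$. The form $\xi_a=\xi-(\xi(\alpha_a)/\hgt\alpha_a)\hgt$ is negative on $\alpha_b$ for $b<a$, zero on $\alpha_a$, and positive on $\alpha_b$ for $b>a$. Its value on the weight of a monomial $y^m\in Q_a$ is therefore $\sum_{b\ne a}|m_b|\,|\xi_a(\alpha_b)|$. If $y^m$ contributes to $(K^j\otimes_RQ_a)_\chi$ with $j\le n+c$, then its weight is $O(\delta(\chi))$. So at most $(\delta(\chi)+2)^{O(1)}$ tuples $(m_b)_{b\ne a}$ contribute.

Filter $Q_a$ by $\sum_{b\ne a}m_b$. In the associated graded complex, each tuple gives one weight space of $K\otimes_Rk[y_a^{\pm1}]$, where the other variables act as zero. Such a weight space is isomorphic to a direct summand of the specialisation at $y_a=1$. That specialisation is the fibre of $K$ at a point $x\ne x_w$ in the orbit of $x_w$ under the root subgroup of $-\alpha_a$. This point lies in $C_v$ with $v=s_{\alpha_a}w$, and $\ell(v)>\ell(w)$ because $w^{-1}\alpha_a>0$. So each tuple contributes at most $f_v^{n+c-a}$.
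\end{proof}

\subsection{}\label{ss:diag}
To make our estimates independent of $p$ we need a resolution of the diagonal. The ring $\bigoplus_{i\ge0} H^0(X,\cO(i\rho))$ is Koszul, by work of Inamdar--Mehta and Bezrukavnikov; see \cite[section 3.5]{BK}. Let $V=H^0(X,\cO(\rho))$, of dimension $2^N$, and let $V_{[i]}\subseteq V^{\otimes i}$ be the $i$-th space of the Koszul complex. Put
$$\mathcal R_i=\ker\bigl(V_{[i]}\otimes\cO_X\to V_{[i-1]}\otimes\cO(\rho)\bigr).$$
By \cite[Appendix]{Orl} (see also \cite{Kaw}), the bundles $\cO(-i\rho)\boxtimes\mathcal R_i$, $i\ge0$, form a left resolution of the structure sheaf $\cO_{\mathrm{diag}}$ of the diagonal in $X\times X$. The construction is $G$-equivariant.

Dualise, and put $\cP_i=\mathcal R_i^*\otimes\omega_X$. We obtain a complex $\cK$ with
$$\cK^i=\cO(i\rho)\boxtimes\cP_i\quad(i\ge0),\qquad \cK[N]\simeq\cO_{\mathrm{diag}} .$$
The bundle $\cP_i$ has a filtration by at most $2^{Ni}$ bundles $\cO(\nu)$, with $\nu=O(i+1)$. As $X$ is smooth, $\cK[N]$ is locally the sum of a finite free resolution of $\cO_{\mathrm{diag}}$ and a contractible complex.

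Let $\cE$ be a bounded below complex whose terms are finite sums of $v$-sheaves, $v\in W$. Pull it back from the first factor, tensor with $\cK[N]$, and push forward to the second factor. This gives an isomorphism
\begin{equation}\label{eq:FM}
\cE\simeq\Tot\bigl(\Gamma(X,\cE\otimes\cO(i\rho))\otimes\cP_i\bigr)_{i\ge0}[N]
\end{equation}
in the $B$-equivariant derived category, natural in $\cE$.

\subsection{}
We now make the following hypothesis on the larger cells:
\begin{equation}\label{eq:hyp}
f_v^j(\cL,r)\le2^{O(j+1)}\quad\mbox{for all $j,\cL,r$ and all $v$ with }\ell(v)>\ell(w).
\end{equation}
Parts (a) and (c) of Lemma \ref{lem:compare} then give, for all $d\ge0$,
\begin{align}
\sigma_v^j(\cL,r;d)&\le(d+2)^{O(1)}2^{O(j+1)}\qquad(\ell(v)>\ell(w)),\label{eq:larger}\\
\sigma_w^j(\cL,r;d)-\sigma_w^j(\cL,r;D(j+1))&\le(d+2)^{O(1)}2^{O(j+1)}.\label{eq:deep}
\end{align}

\begin{prop}\label{prop:rec}
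Assume \eqref{eq:hyp}. Let $r=s+t$ and $d=D(n+N+1)$. Let $\Xi$ be a set of weights of depth at most $D(n+1)$ with respect to $(\cL,r)$. Then
\begin{multline*}
\sum_{\chi\in\Xi}\dim\sH^n_r(\cL)_\chi\le2^{O(n+t+1)}\\
+\sum_{j=0}^n\sum_\eta\dim\sH^j_s(\cL)_\eta\sum_{\chi\in\Xi}\dim H^{n-j}(U_t^w,k)_{p^t\chi-\eta},
\end{multline*}
where $\eta$ runs over the weights of depth at most $d$ with respect to $(\cL,s)$.
\end{prop}
\begin{proof}
(1) We truncate by weights along the cell, a device familiar from geometric invariant theory (compare \cite{HL}). Let $M$ be a $w$-sheaf and $h\in\mathbb R$. The weight vectors of $M$ of height $\ge h$ span a $B$-submodule, so over $k[A_w]$ they generate a $w$-subsheaf. By the signs of the weights of $k[Y^w]$ and $R$, this subsheaf is $k[Y^w]\otimes\overline M_{\hgt\ge h}$. It is thus an exact functor of $M$.

Apply this to $\cN=\Pi_s\cM_w(\cL)$ with $h=\hgt(p^{-s}\tau)-d$. We get a subcomplex $\cN'$ such that $\overline{H^j(\cN')}$ is the part of $\sH^j_s(\cL)$ of depth $\le d$. By Lemma \ref{lem:shapiro} and the hypercohomology spectral sequence, the triple sum in the statement bounds $\sum_{\chi\in\Xi}\dim\sH^n_t(\cN')_\chi$. Since $\sH^n_r(\cL)=\sH^n_t(\cN)$, it remains to show that
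$$\varphi:\sH^n_t(\cN)\longrightarrow\sH^n_t(\cN/\cN')$$
has rank at most $2^{O(n+t+1)}$ on the weights in $\Xi$.

(2) Write $\cL=\cL_0\otimes F^{s*}\cL_1$, where $\cL_0=\cO(\mu_0)\otimes\chi_0$ with $\mu_0$ and $\chi_0$ dominant and $p^s$-restricted. Then $\tau_w(\cL_1)=p^{-s}\tau+O(1)$. Let $\cE$ be the total complex of $\Pi_s\mathcal C^\bullet(\cL_0)$. The Cousin differential lowers the length of $v$ in \eqref{eq:cousin}. So the terms with $v\ne w$ and $\ell(v)\le\ell(w)$, together with
$$\cN'\otimes\cL_1^{-1}\subseteq\Pi_s\cM_w(\cL_0),$$
form a subcomplex of $\cE$. Let $\cE'$ be the quotient. The functor $R\Gamma_{C_w}(-\otimes\cL_1)[c]$ turns $\cE\to\cE'$ into $\cN\to\cN/\cN'$.

For $i\ge0$ put $\cL_{0,i}=\cL_0\otimes\cO(p^si\rho)$ and
$$\Gamma_i=\Gamma(X,\cE\otimes\cO(i\rho)),\qquad\Gamma_i'=\Gamma(X,\cE'\otimes\cO(i\rho)).$$
By Kempf vanishing,
$$H^j(\Gamma_i)=H^j\bigl(B_s,H^0(X,\cL_{0,i})\bigr)^{(-s)},$$
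and the Hochschild complex shows that its weights are $O(i+j+1)$. Choose a constant $\kappa>0$ such that they have height $\ge-\kappa(i+j+1)$, and such that the weights of $V$ have height $\ge-\kappa$. Let $\tilde\Gamma_i\subseteq\Gamma_i$ and $\tilde\Gamma'_i\subseteq\Gamma'_i$ be spanned by the weight vectors of height $\ge-\kappa(i+n+N+1)$. These are subcomplexes of $B$-modules, and direct summands over $T$. We claim:
\begin{enumerate}
\item[(i)] $\Gamma_i/\tilde\Gamma_i$ has no cohomology in degrees $\le n+N$;
\item[(ii)] for $i,j\le n+N$, the module $H^j(\tilde\Gamma_i')$ has dimension at most $2^{O(n+1)}$, and its weights have height $O(n+1)$.
\end{enumerate}

Claim (i) holds by the choice of $\kappa$. For (ii), filter $\Gamma_i'$ by the cells. A cell $v$ with $\ell(v)>\ell(w)$ contributes $k[Y^v]\otimes\sH_s^{j-c_v}(\cL_{0,i})$ to degree $j$, where $\sH$ is formed for $v$. The cell $w$ contributes the same expression, but with only the weights of depth $>d$ in the second factor. Now $p^{-s}\tau_v(\cL_{0,i})=O(n+1)$. So the truncation retains only weights of depth $O(n+1)$ in the second factor, and polynomials of degree $O(n+1)$ in the first. As $d\ge D(j+1)$, claim (ii) follows from \eqref{eq:larger} and \eqref{eq:deep}.

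(3) By \eqref{eq:FM}, the map $\cN\to\cN/\cN'$ is isomorphic, in the derived category of $B$-modules, to $\Theta(\Gamma)\to\Theta(\Gamma')$, where
$$\Theta(\Gamma):=\Tot\bigl(\Gamma_i\otimes\cM_w(\cP_i\otimes\cL_1)\bigr)_{i\ge0}[N].$$
The differential $\cK^i\to\cK^{i+1}$ is an element of $V\otimes\Hom(\cP_i,\cP_{i+1})$. Multiplication by $V$ maps $\tilde\Gamma_i$ into $\tilde\Gamma_{i+1}$, and likewise for $\tilde\Gamma'$. So we have subcomplexes $\Theta(\tilde\Gamma)$ and $\Theta(\tilde\Gamma')$, and the first maps into the second.

By (i), $\Theta(\Gamma)/\Theta(\tilde\Gamma)$ has no cohomology in degrees $\le n$. Hence $\sH^n_t(\Theta(\tilde\Gamma))$ maps onto $\sH_t^n(\Theta(\Gamma))$. The image of $\varphi$ is therefore contained in the image of $\sH^n_t(\Theta(\tilde\Gamma'))$, and
$$\sH^n_t(\Theta(\tilde\Gamma'))\preceq\bigoplus_{i+j+l=n+N}\sH_t^l\Bigl(\cM_w\bigl(H^j(\tilde\Gamma_i')\otimes\cP_i\otimes\cL_1\bigr)\Bigr),$$
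where $i,j,l\ge0$.

By (ii) and \ref{ss:diag}, each bundle $H^j(\tilde\Gamma_i')\otimes\cP_i\otimes\cL_1$ has a filtration by at most $2^{O(n+1)}$ line bundles $\cL'$, and these satisfy $\hgt\tau_w(\cL')=\hgt(p^{-s}\tau)+O(n+1)$. So the weights in $\Xi$ have depth at most $O(n+1)$ with respect to $(\cL',t)$. By Lemmas \ref{lem:compare}(a) and \ref{lem:small}, each $\cL'$ contributes at most $2^{O(n+t+1)}$ on $\Xi$. This gives the required bound on the rank of $\varphi$.
\end{proof}

\section{Bounding $\Ext$ in arbitrary rank}

\subsection{}
We first solve the recursion.

\begin{prop}\label{prop:cells}
For all $w\in W$, all line bundles $\cL$ and all $r\ge0$,
$$f_w^n(\cL,r)\le2^{O(n+1)}\qquad\mbox{and}\qquad\dim H^n(B,\cM_w(\cL))\le2^{O(n+1)}.$$
\end{prop}
\begin{proof}
By descending induction on $\ell(w)$ we may assume \eqref{eq:hyp}, which is vacuous for the longest element. Let $\sigma_n\in[0,\infty]$ be the supremum of $\sigma^n_w(\cL,r;D(n+1))$ over all $k$, $\cL$ and $r$. Put $d=D(n+N+1)$, and let $t$ be the least integer with $2^{t-1}>d$. Then $t=O(n+1)$.

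Suppose that $r\ge t$. Apply Proposition \ref{prop:rec} to the set $\Xi$ of weights with $1/p\le\delta(\chi)\le D(n+1)$. A non-zero term with $j=n$ would need $\eta=p^t\chi$. This weight has depth $p^t\delta(\chi)\ge p^{t-1}>d$, so there is no such term. By Corollary \ref{cor:count}(b) and \eqref{eq:deep}, there is a constant $C$ with
$$\sum_{\chi\in\Xi}\dim\sH^n_r(\cL)_\chi\le\Omega_n:=C^{n+1}+\sum_{j<n}C^{n-j}\sigma_j .$$
If $r<t$, then Lemmas \ref{lem:compare}(a) and \ref{lem:small} bound the whole of $\sigma_w^n(\cL,r;D(n+1))$ by $\Omega_n$, after enlarging $C$.

Next let $\delta(\chi)<1/p$ and $r\ge1$. By \eqref{eq:stages} and Lemma \ref{lem:shapiro},
$$\dim\sH^n_r(\cL)_\chi\le\sum_{j,\eta}\dim\sH^j_{r-1}(\cL)_\eta\,\dim H^{n-j}(U_1^w,k)_{p\chi-\eta}.$$
A non-zero term with $j<n$ would have $\hgt(\eta-p\chi)\ge1$. Then $\eta$ would have depth at most $p\delta(\chi)-1<0$, which is impossible. So
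$$\dim\sH^n_r(\cL)_\chi\le\dim\sH^n_{r-1}(\cL)_{p\chi}.$$
This step multiplies the depth by $p$. We repeat it until $r=0$ or the depth lies in $[1/p,1)$, and conclude that $\dim\sH^n_r(\cL)_\chi\le\Omega_n$.

The module $\sH^n_r(\cL)$ has only $O(1)$ weights of depth less than $1$. Enlarging $C$ once more, we obtain
$$\sigma_n\le C^{n+1}+\sum_{j<n}C^{n-j}\sigma_j ,$$
and hence $\sigma_n\le2^nC^{n+1}$ by induction on $n$. Lemma \ref{lem:compare}(b) and \eqref{eq:deep} now give the bound on $f_w^n$, which completes the induction on $w$.

Finally, choose $r$ with $p^r>\hgt\tau$, so that the weight $0$ has depth less than $1$. By \eqref{eq:stages} and Lemma \ref{lem:shapiro},
$$\dim H^n(B,\cM_w(\cL))\le\sum_{j,\eta}\dim\sH_r^j(\cL)_\eta\,\dim H^{n-j}(U^w,k)_{-\eta}.$$
As before, the terms with $j<n$ vanish. What remains is $\dim\sH^n_r(\cL)_0\le\sigma_n$.
\end{proof}

\subsection{}
We can now prove the main result.

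\begin{thm}\label{thm:main}
For each root system $\Phi$ there is a constant $C$ with the following property. Let $G$ be a semisimple, simply connected group with root system $\Phi$, over an algebraically closed field of any characteristic $p>0$. Let each of $M$ and $M'$ be a Weyl, induced or simple $G$-module, with at least one of them a Weyl or induced module. Then
$$\dim\Ext^n_G(M,M')\le C^{n+1}\qquad\mbox{for all }n\ge0.$$
\end{thm}
\begin{proof}
We have $\Ext_G^n(M,M')=H^n(G,M^*\otimes M')$, and duality exchanges Weyl and induced modules. By \eqref{eq:GtoB} it suffices to show that
$$\dim H^n(B,M''\otimes\chi)\le2^{O(n+1)}$$
for every $\chi\in\Lambda$ and every Weyl, induced or simple module $M''$. For simple modules this is Corollary \ref{cor:count}(a). Otherwise $M''\otimes\chi$ is the only non-zero cohomology group $H^i(X,\cL)$ of a line bundle $\cL$, with $i\le N$. The Cousin complex \eqref{eq:cousin} then gives
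$$\dim H^n(B,M''\otimes\chi)\le\sum_{w\in W}\dim H^{n+i-c_w}(B,\cM_w(\cL)),$$
and Proposition \ref{prop:cells} applies.
\end{proof}

\begin{cor}
The baby Verma modules for $G_r$ satisfy
$$\dim\Ext^n_{G_r}(Z_r(\lambda),Z_r(\mu))\le C^{n+1},$$
with $C$ depending only on $\Phi$, and in particular not on $r$.
\end{cor}
\begin{proof}
This space is $H^n(B_r,Z_r(\mu)\otimes(-\lambda))$. The module $Z_r(\mu)$ is induced from a character of $B_r$ \cite[II.3.5]{Jan}. So the dimension is $f_1^n(\cL,r)$ for a suitable $\cL$.
\end{proof}

\subsection{}\label{ss:sharp}
The form of Theorem \ref{thm:main} cannot be improved. If $\alpha$ is a simple root and $\lambda$, $\lambda+d\alpha$ are dominant, then $\Ext^n_G(\D(\lambda),\D(\lambda+d\alpha))$ is the corresponding $\Ext$ group for $\SL_2$ \cite[section 4]{Erd}. So, as observed in \cite{EHP}, lower bounds pass from $\SL_2$ to $G$. With Theorem \ref{thm:asymp} we get, for every $G$ and $p$,
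$$(1+o(1))\frac{\gamma_p^{\,n}}{J'(\theta)}\le e_n(G)\le C^{n+1}.$$
The constant must depend on $\Phi$, already for $n=0$ \cite{Dod,Lyl}. For two simple modules, $\Ext^2$ is unbounded even for $\SL_2$ \cite{Ste}.

Two quantitative questions remain. We have not made $C$ explicit, and we do not know how fast $e_0(G)$ grows with the rank. Nor do we know, in higher rank, whether $e_n(G)^{1/n}$ converges. For $\SL_2$ its limit is also the growth rate of cohomology with coefficients in Weyl modules, and it would be interesting to know whether this holds for every $G$.

\begin{thebibliography}{99}

\bibitem{AJS}
H.~H. Andersen, J.~C. Jantzen and W.~Soergel, \emph{Representations of quantum groups at a $p$-th root of unity and of semisimple groups in characteristic $p$: independence of $p$}, Ast\'erisque \textbf{220} (1994).

\bibitem{BLM}
S.~Baier, S.~Lamzin and V.~Miemietz, \emph{Dimensions of Ext-groups of Weyl modules for $GL_2$}, arXiv:1305.5947.

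\bibitem{BN}
C.~P. Bendel and N.~Ngo, \emph{Linear bounds for cohomology of algebraic groups}, arXiv:2606.07824.

\bibitem{BCNP}
S.~Benzel, S.~Conner, N.~Ngo and K.~Pham, \emph{Restricted partitions and $SL_2$-cohomology}, arXiv:2303.04531.

\bibitem{BK}
M.~Brion and S.~Kumar, \emph{Frobenius splitting methods in geometry and representation theory}, Progress in Mathematics, vol.~231, Birkh\"auser, 2005.

\bibitem{CE}
A.~G. Cox and K.~Erdmann, \emph{On $\mathrm{Ext}^2$ between Weyl modules for quantum $\mathrm{GL}_n$}, Math. Proc. Cambridge Philos. Soc. \textbf{128} (2000), 441--463.

\bibitem{CP}
A.~G. Cox and A.~E. Parker, \emph{Homomorphisms between Weyl modules for $\mathrm{SL}_3(k)$}, Trans. Amer. Math. Soc. \textbf{358} (2006), 4159--4207.

\bibitem{Dod}
C.~J. Dodge, \emph{Large dimension homomorphism spaces between Specht modules for symmetric groups}, arXiv:1103.0246.

\bibitem{Erd}
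K.~Erdmann, \emph{$\mathrm{Ext}^1$ for Weyl modules for $\mathrm{SL}_2(K)$}, Math. Z. \textbf{218} (1995), 447--459.

\bibitem{EHP}
K.~Erdmann, K.~C. Hannabuss and A.~E. Parker, \emph{Dimensions of higher extensions for $\mathrm{SL}_2$}, arXiv:1210.2557; published as \emph{Bounding and unbounding higher extensions for $\mathrm{SL}_2$}, J. Algebra (2013).

\bibitem{Fel}
W.~Feller, \emph{An introduction to probability theory and its applications}, vol.~I, 3rd ed., and vol.~II, 2nd ed., Wiley, 1968 and 1971.

\bibitem{FP}
P.~Flajolet and H.~Prodinger, \emph{Level number sequences for trees}, Discrete Math. \textbf{65} (1987), 149--156.

\bibitem{HL}
D.~Halpern-Leistner, \emph{The derived category of a GIT quotient}, J. Amer. Math. Soc. \textbf{28} (2015), 871--912.

\bibitem{Jan}
J.~C. Jantzen, \emph{Representations of algebraic groups}, 2nd ed., Mathematical Surveys and Monographs, vol.~107, AMS, 2003.

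\bibitem{Kaw}
Y.~Kawamata, \emph{Equivalences of derived categories of sheaves on smooth stacks}, Amer. J. Math. \textbf{126} (2004), 1057--1083.

\bibitem{Kem}
G.~Kempf, \emph{The Grothendieck--Cousin complex of an induced representation}, Adv. Math. \textbf{29} (1978), 310--396.

\bibitem{LNZ}
K.~Lux, N.~V. Ngo and Y.~Zhang, \emph{Cohomology of $SL_2$ and related structures}, arXiv:1508.05534.

\bibitem{Lyl}
S.~Lyle, \emph{Large dimensional homomorphism spaces between Weyl modules and Specht modules}, arXiv:1103.5874.

\bibitem{MS}
M.~Maliakas and D.-D. Stergiopoulou, \emph{Homomorphisms between Weyl modules for $\mathrm{GL}_3$ in characteristic $2$}, arXiv:2611.19514.

\bibitem{Orl}
D.~O. Orlov, \emph{Equivalences of derived categories and K3 surfaces}, J. Math. Sci. \textbf{84} (1997), 1361--1381.

\bibitem{Par}
A.~E. Parker, \emph{Higher extensions between modules for $\mathrm{SL}_2$}, Adv. Math. \textbf{209} (2007), 381--405.

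\bibitem{PS1}
B.~J. Parshall and L.~L. Scott, \emph{Bounding Ext for modules for algebraic groups, finite groups and quantum groups}, Adv. Math. \textbf{226} (2011), 2065--2088.

\bibitem{PS2}
B.~J. Parshall and L.~L. Scott, \emph{Cohomological growth rates and Kazhdan--Lusztig polynomials}, Israel J. Math. \textbf{191} (2012), 85--110.

\bibitem{RV}
C.~Raicu and K.~VandeBogert, \emph{Stable sheaf cohomology and Koszul--Ringel duality}, arXiv:2509.08923.

\bibitem{Ste}
D.~I. Stewart, \emph{Unbounding Ext}, J. Algebra \textbf{365} (2012), 1--11.

\end{thebibliography}

\end{document}
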